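# The embedding structure of unitary N=4 representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the composition factors, singular vectors and subsingular weights of every Verma module of the small N=4 superconformal algebra with unitary highest weight. Massive modules have no subsingular vectors, whereas every massless module has infinitely many. Except at maximal isospin we also classify all submodules. Subsingular vectors occur in the unitary vacuum Verma modules of the N=3 algebra and of the higher minimal W-algebras as well. This answers in the negative a question raised by Dörrzapf in his work on the unitary N=2 minimal models.

## 1 Introduction

An embedding diagram records the singular vectors of a Verma module and the inclusions among the submodules they generate. For the N=2 superconformal algebra this can miss part of the structure, because subsingular vectors exist [2]. Dörrzapf [1] derived the diagrams of the unitary N=2 minimal models and showed that these modules have no subsingular vectors. He asked whether unitary representations have this property for a much larger class of algebras. The N=2 theory has since been developed considerably, mostly through its relation to $\widehat{sl}_2$ [3–7].

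Less is known for the small N=4 algebra. Eguchi and Taormina [8] found its unitary representations and their characters, and a rigorous treatment is given in [12]. The determinant formula was conjectured by Kent and Riggs [9] and proved by Kac and Wakimoto [11]. Singular vectors for the annihilation subalgebra were classified in [14], and generators of the maximal ideal of the vacuum vertex algebra were found in [13]. To our knowledge the structure of the Verma modules themselves has not been determined.

We determine it here for all unitary highest weights. A massless Verma module has three layers, each shaped like the ladder of an $\widehat{sl}_2$ Verma module. The layers are glued so that infinitely many composition factors are not represented by singular vectors.

The proof uses Matsuda's free field realisation [10], Enright's completion argument [15] and Jantzen's filtration [16]. The idea of importing structure from $\widehat{sl}_2$, and of using chiral modules as building blocks, comes from the N=2 theory [3–5].

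Sec. 2 fixes notation and Sec. 3 constructs singular vectors. Sec. 4 states the embedding diagrams and begins their proof. Sec. 5 introduces the free field modules, with which Sec. 6 completes it. Other algebras are treated in Sec. 7.

## 2 The N=4 superconformal algebra and its unitary representations

Fix an integer $k\ge1$ and put $p=k+1$. The Neveu–Schwarz algebra $\mathfrak s$ has Virasoro modes $L_n$ with $c=6k$, currents $E_n,H_n,F_n$ of $\widehat{sl}_2$ at level $k$, and odd modes $G^{\pm a}_r$ with $a=1,2$ and $r\in\mathbb Z+\frac12$. The currents and the $G$'s are primary of weights $1$ and $\frac32$. With $\epsilon^{12}=-\epsilon^{21}=1$, the other non-zero brackets are

$$[H_n,G^{\pm a}_r]=\pm G^{\pm a}_{n+r},\qquad [E_n,G^{-a}_r]=G^{+a}_{n+r},\qquad [F_n,G^{+a}_r]=G^{-a}_{n+r},$$

$$\{G^{+a}_r,G^{-b}_q\}=\epsilon^{ab}\Big(L_{r+q}+\tfrac{r-q}2H_{r+q}+k(r^2-\tfrac14)\delta_{r+q,0}\Big),$$

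$$\{G^{+a}_r,G^{+b}_q\}=-\epsilon^{ab}(r-q)E_{r+q},\qquad \{G^{-a}_r,G^{-b}_q\}=\epsilon^{ab}(r-q)F_{r+q}.$$

Contravariant forms refer to the anti-involution $L_n\leftrightarrow L_{-n}$, $H_n\leftrightarrow H_{-n}$, $E_n\leftrightarrow F_{-n}$, $G^{+1}_r\leftrightarrow G^{-2}_{-r}$, $G^{+2}_r\leftrightarrow -G^{-1}_{-r}$. We write $U=U(\mathfrak s)$ and $G^a=G^{+a}_{-1/2}$, and we ignore parity shifts. Spectral flow carries all our results to the Ramond sector.

Let $\mathfrak n_+$ be spanned by $E_0$ and the positive modes. A non-zero weight vector is *singular* if $\mathfrak n_+$ kills it. We count the highest weight vector $v$ as singular. A weight vector $u\in Y$ is *subsingular* if, for some submodule $N$, it is singular in $Y/N$ but $u+N$ contains no singular vector of $Y$. A module without subsingular vectors has all its submodules generated by singular vectors.

Let $\mathcal L(\lambda)$ be the simple module of highest weight $\lambda$, and $\mathrm{Sing}_\lambda Y$ the space of singular vectors of weight $\lambda$. Then

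$$\dim\mathrm{Sing}_\lambda Y\le[Y:\mathcal L(\lambda)].\tag{1}$$

If equality holds, there is no subsingular vector of weight $\lambda$. Indeed, applying (1) to $N$ and $Y/N$ shows that $\mathrm{Sing}_\lambda Y\to\mathrm{Sing}_\lambda(Y/N)$ is onto.

Let $h$, $l$ and $z=h-l$ be the eigenvalues of $L_0$, $\frac12H_0$ and $Z=L_0-\frac12H_0$. We label weights by $(x,y)=(-x,y)$, where

$$y=k-2l,\qquad z=\frac{y^2-x^2}{4p},$$

and write $M(x,y)$ for the Verma module. The unitary highest weights [8, 12] are of two kinds:

- *massive:* $y\in\{1,\dots,k\}$ and $h>l$;
- *massless:* $h=l$, that is $(x,y)=(j,j)$ with $j=k-2l\in\{0,\dots,k\}$.

Let $-\alpha_0,-\alpha_1,-\delta$ be the weights of $E_{-1},F_0,L_{-1}$. Let $-\beta_i$ be the weight of $G^{+a}_{i-1/2}$ for $i\le0$, and of $G^{-a}_{1/2-i}$ for $i\ge1$. Let $P(\nu)$ be the dimension of a Verma module at depth $\nu$, and define $P_i$ by

$$\sum_\nu P_i(\nu)e^{-\nu}=\frac{e^{-\beta_i}}{1+e^{-\beta_i}}\sum_\nu P(\nu)e^{-\nu}.$$

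Up to a non-zero constant, the determinant at depth $\nu$ is $A_\nu(y)B_\nu(x,y)$ [11, §§7, 8.4], where

$$A_\nu=\prod_{n\ge1,\ i\ge0}(y+ip-n)^{P(\nu-n(\alpha_0+i\delta))}\,(p-y+ip-n)^{P(\nu-n(\alpha_1+i\delta))},$$

$$B_\nu=\prod_{n,n'\ge1}\big(x^2-(np+n')^2\big)^{P(\nu-nn'\delta)}\prod_{i\in\mathbb Z}\big((y-2pi)^2-x^2\big)^{2P_i(\nu)}.\tag{2}$$

We call a module *integrable* if $F_0$ and $E_{-1}$ act locally nilpotently on it.

**Lemma 2.1.** *For $j\in\mathbb Z$, every integrable composition factor of $M(j,j)$ has a highest weight with $z=0$.*

*Proof.* By Jantzen's sum formula, the highest weight of a composition factor is reached by a sequence of moves read off from the determinant. They are $y\mapsto 2pi-y$, the move $np+n'\mapsto np-n'$ on $\pm x$, and integer steps along a line $x=\pm(y-2pi)$. Each preserves the condition that $x,y$ are integers with $y\equiv\pm x\pmod{2p}$.

An integrable highest weight has $0\le y<p$, and all weights of $M(j,j)$ have $z\ge0$. If $z>0$, then $|x|<y<p$, which contradicts the congruence. ∎

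## 3 Singular vectors and chiral modules

Let $W$ be the infinite dihedral group generated by $s_0:y\mapsto-y$ and $s_1:y\mapsto2p-y$. In its Bruhat order, $u<w$ means $\ell(u)<\ell(w)$. We write $w',w''$ for the two elements of length $\ell(w)+1$. Let $W_0$ consist of the elements whose reduced word ends on the right in $s_0$. Let $W_1$ be the complement, which contains the identity $e$.

To $s=s_1$ we attach the copy of $sl_2$ with $(e_s,f_s)=(E_0,F_0)$ and the grading $d_s=L_0$. To $s=s_0$ we attach $(e_s,f_s)=(F_1,E_{-1})$ and $d_s=Z$. In each case $d_s$ commutes with the $sl_2$. If $\mathfrak u_s$ is the span of the modes lowering $d_s$, then

$$\mathfrak n_+=\mathfrak u_{s_1}+\mathbb CE_0=\mathfrak u_{s_0}+\mathrm{span}(F_1,G^{-a}_{1/2}).$$

A module is *$s$-finite* if $f_s$ is locally nilpotent on it. It is *$s$-projective* if each $d_s$-eigenspace is projective in category $\mathcal O$ of $sl_2$. Let $\Delta(n)$ be the $sl_2$ Verma module of highest weight $n-1$. We use three standard facts about this category.

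- **(P1)** $\Delta(n)$ is projective for $n\ge0$. Projectivity is preserved by extensions and by tensoring with finite-dimensional modules.
- **(P2)** If $P$ is projective and $f$ is injective on $P/P'$, then $P'$ is projective.
- **(P3)** In a projective module, a singular vector of weight $-n-1$, $n\ge1$, equals $f^nu'$ with $u'$ singular.

Let $T_sY$ be the smallest $sl_2$-submodule of $Y$ with $s$-finite quotient. It exists because the weights in each graded piece are bounded above. It has no non-zero $s$-finite quotient, and neither has its tensor product with a finite-dimensional module. Hence

$$T_s(Y\otimes C)=T_sY\otimes C\qquad\text{for $s$-finite }C.\tag{3}$$

Since $\mathfrak s$ is a sum of finite-dimensional $sl_2$-modules, it also follows that $T_sY$ is an $\mathfrak s$-submodule. The functor $T_s$ preserves inclusions, surjections and direct sums. For a reduced word $w=s\cdots t$ put $T_w=T_s\cdots T_t$. Then $T_wY\subset T_uY$ for $w\ge u$.

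On an eigenspace $Z=z\ne0$, the operators $G^a$ and $G^{-a}_{1/2}$ generate a Clifford algebra. It commutes with

$$E'=E_{-1}+z^{-1}G^1G^2,\qquad F'=F_1-z^{-1}G^{-1}_{1/2}G^{-2}_{1/2},$$

and these generate an $sl_2$. The eigenspace is therefore $(\mathbb C^2\oplus\mathbb C\oplus\mathbb C)\otimes Y'$ as a module for $(F_1,E_{-1})$, where $Y'$ is the joint kernel of the $G^{-a}_{1/2}$ with the action of $(F',E')$. A singular vector of weight $(x,y)$ lies in $Y'$ and has weight $y-1$ there. As $E'-E_{-1}$ is nilpotent and commutes with $E_{-1}$, the operator $E'$ is injective whenever $E_{-1}$ is.

For a singular vector $u$ of weight $(x,y)$ we define $S_su$ as follows, provided the exponent is a non-negative integer.

| $s$ | condition | $S_su$ | weight |
|---|---|---|---|
| $s_1$ | none | $F_0^{\,p-y}u$ | $(x,2p-y)$ |
| $s_0$ | $z\ne0$ | $(E')^{y}u$ | $(x,-y)$ |
| $s_0$ | $z=0$, $G^1u=G^2u=0$ | $E_{-1}^{\,y+1}u$ | $(y+2,-y-2)$ |

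In each case $S_su$ is singular or zero, and it vanishes in every $s$-finite quotient of $Uu$. The quotient $Uu/US_su$ is itself $s$-finite. Thus $T_s(Uu)=US_su$. We write $S_w$ for the iterate along a reduced word.

The next lemma reverses this construction by Enright's argument.

**Lemma 3.1.** *Let $Y$ be $s$-projective and let $u\in Y$ be singular of weight $(x,y)$, $y\in\mathbb Z$. Suppose that $s=s_1$ and $y>p$, or that $s=s_0$, $y<0$ and $z\neq0$. Then $u=S_su'$ with $u'$ singular of weight $(x,sy)$.*

*Proof.* For $s_1$, apply (P3). For $s_0$, apply (P3) to $Y'$, which is projective because it is a direct summand of the eigenspace. This gives $u'$, and it remains to show that $\mathfrak u_su'=0$.

For large $N$, the vector $f_s^Nu'$ is obtained from $u$ by operators commuting with $d_s$, so $\mathfrak u_s$ kills it. For $X\in\mathfrak u_s$, nilpotency of $\mathrm{ad}f_s$ then gives $f_s^NXu'=0$ for large $N$. Since $f_s$ is injective, $Xu'=0$. ∎

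The *chiral module* $V(m)$ is the quotient of $M(m-1,m-1)$ by the submodule generated by $G^1v$ and $G^2v$. It is induced from the Borel subalgebra extended by $G^1,G^2$, so $F_0$ and $E_{-1}$ act injectively on it. Its $Z=0$ eigenspace is $\Delta(m)$.

**Lemma 3.2.** *For $0\le m\le p$, the module $V(m)$ is $s_0$-projective and $s_1$-projective.*

*Proof.* Each $Z$-eigenspace is a finite-dimensional module tensored with $\Delta(m)$, which gives the claim for $s_0$.

For $s_1$, induce in stages through the subalgebra with modes $L_{n\ge-1}$, $G_{r\ge-1/2}$ and the currents with $n\ge0$. By (P1) it suffices to treat the intermediate module

$$\mathbb C[L_{-1}]\otimes\Lambda(G^{-1}_{-1/2},G^{-2}_{-1/2})\otimes\mathbb C[F_0]\,v .$$

Put $n=p-m+1\ge1$. The levels of this module have Verma flags $\{\Delta(n)\}$, $\{\Delta(n-1),\Delta(n-1)\}$ or $\{\Delta(n),\Delta(n-2)\}$. Only the last, with $n=1$, is in doubt. There

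$$E_0\,L_{-1}^{i}G^{-1}_{-1/2}G^{-2}_{-1/2}v=L_{-1}^{i+1}v\ne0,$$

so the flag does not split and the level is the projective cover of $\Delta(-1)$. ∎

For $0\le m\le p$ put

$$v_w(m)=S_wv,\qquad V_w(m)=T_wV(m)=Uv_w(m),\qquad Q_w(m)=V_w/(V_{w'}+V_{w''}).$$

The singular vector $v_w(m)$ has weight

$$\lambda_w(m)=\begin{cases}(m-1,\ w(m-1)),&w\in W_1,\\ (m+1,\ w(m+1)),&w\in W_0.\end{cases}\tag{4}$$

Explicitly, a word of length $n$ raises $(h,z)$ by $(\eta_{n-1},\zeta_n)$ if it begins with $s_1$, and by $(\eta_n,\zeta_{n-1})$ if it begins with $s_0$. Here

$$\zeta_{2r-1}=r(pr-m+1),\qquad \zeta_{2r}=r(pr+m+1),$$

$$\eta_{2r}=r(pr+p-m+1),\qquad \eta_{2r+1}=r(pr+p+m+1)+m.$$

**Lemma 3.3.** *Let $0\le m\le p$.*

*(a) For $m\ge1$, we have $V_w\subset V_u$ only if $w\ge u$, and every $Q_w$ is non-zero. For $m=0$, we have $V_w=V_{ws_0}$ for $w\in W_1$, these modules form a strictly decreasing chain, and $Q_w\neq0$ exactly for $w\in W_0$.*

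*(b) The only integrable composition factor of $V(m)$ is its simple quotient, if $m\ge1$. For $m=0$ there is none.*

*(c) $V_{w'}\cap V_{w''}$ is the sum of the two modules $V_u$ with $\ell(u)=\ell(w)+2$.*

*Proof.* (a) For $1\le m\le p$ the sequences $\eta_n$ and $\zeta_n$ increase strictly, while $h$ and $z$ are minimal on a highest weight vector. For $m=0$ we have $S_{s_0}v=v$, and all other exponents are positive.

(b) By Lemma 2.1 such a factor gives a finite-dimensional subquotient of $\Delta(m)$.

(c) The sum lies in the intersection. The quotient is a subquotient of both $V_{w'}/T_sV_{w'}$ and $V_{w''}/T_tV_{w''}$, where $\{s,t\}=\{s_0,s_1\}$. It is therefore integrable, and it vanishes by (b). ∎

## 4 Embedding diagrams

**Theorem 4.1.** *Let $(x,y)$ be massive. The composition factors of $M=M(x,y)$ are the $\mathcal L(x,wy)$, $w\in W$, each occurring once. The non-zero submodules are the modules $T_wM\cong M(x,wy)$ and the sums $T_{w'}M+T_{w''}M$. There are no subsingular vectors.*

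**Theorem 4.2.** *Let $M=M(j,j)$ be massless. Its composition factors and singular vectors are exactly those of Tab. 1. Subsingular vectors occur exactly at the weights where the last two columns differ.*

*The maximal submodule is generated by $G^1v$, $G^2v$, $F_0^{2l+1}v$ and $E_{-1}^{j+1}v$. The last of these is not in the submodule generated by all singular vectors other than the multiples of $v$.*

| $j$ | weight | range of $w$ | multiplicity | $\dim\mathrm{Sing}$ |
|---|---|---|---|---|
| $\ge1$ | $\lambda_w(j+1)$ | $W_1$ | 1 | 1 |
| $\ge1$ | $\lambda_w(j+1)$ | $W_0$ | 1 | **0** |
| $\ge1$ | $\lambda_w(j)$ | $W_1$ | 2 | 2 |
| $\ge1$ | $\lambda_w(j)$ | $W_0$ | 2 | **0** |
| $\ge1$ | $\lambda_w(j-1)$ | $W$ (only $W_0$ if $j=1$) | 1 | 1 |
| $0$ | $\lambda_w(1)$ | $e,\ s_1$ | 1 | 1 |
| $0$ | $\lambda_w(1)$ | $W_1$, $\ell(w)\ge2$ | 2 | 2 |
| $0$ | $\lambda_w(1)$ | $W_0$ | 2 | **1** |
| $0$ | $\lambda_w(0)$ | $W_0$ | 2 | 2 |

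Tab. 1. The massless Verma modules.

The weights listed for a given $j$ are pairwise distinct. This follows by comparing $|x|$ in (4), using Lemma 3.3(a) and the fact that $W$ acts freely on the orbit of $j$ for $1\le j\le k$.

For $\xi\in\mathbb C^2\setminus\{0\}$ put $M_\xi=U(\xi_1G^1+\xi_2G^2)v$. Put also $M^0=M$, $M^1=UG^1v+UG^2v$, $M^2=UG^1G^2v$ and $M^3=0$.

**Theorem 4.3.** *Let $1\le j\le k$, and let $P,P'$ range over $M$, the $M_\xi$ and $M^2$. Each $T_wP$ has a unique maximal submodule, and every submodule of $M$ is a sum of modules $T_wP$. Moreover*

$$T_wP\subset T_uP'\iff P\subset P'\ \text{ and }\ w\ge u,$$

*where for $j=1$ and $P=M^2$ we take $w\in W_0$.*

```
                  [● ●● ●] e
                 /          \
    s1  [● ●● ●]              [○ ○○ ●]  s0
            |     \        /      |
            |        >  <         |
            |     /        \      |
  s0s1  [● ●● ●]              [○ ○○ ●]  s1s0
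            :                     :
```

Fig. 1. The massless embedding diagram for $j\ge2$. Each box shows the generators of $T_wM$, of the $T_wM_\xi$ and of $T_wM^2$. A full circle is singular and an open circle subsingular. Each generates those to its right and its counterparts in all lower boxes.

In the rest of this section we construct the singular vectors of Tab. 1 and exclude those marked $0$. That the table is complete is shown in Sec. 6.

The $Z=0$ eigenspace of $M$ is $\Lambda(G^1,G^2)\otimes\mathbb C[E_{-1}]v$. On it,

$$G^{-a}_{1/2}E_{-1}^nv=-nG^aE_{-1}^{n-1}v,\tag{5}$$

and $G^{-a}_{1/2}$ anticommutes with $G^1,G^2$. So the vectors $G^av$ and $G^1G^2v$ are singular. Filter this eigenspace by the number of $G$'s and induce to $\mathfrak s$. This gives

$$\mathcal V:=\mathrm{gr}\,M=\bigoplus_{i=0}^2M^i/M^{i+1}=V(j+1)\ \oplus\ \mathbb C^2\otimes V(j)\ \oplus\ V(j-1).\tag{6}$$

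For $j=0$, the last summand is $V(-1)\cong V_{s_0}(1)$. By (P1), $M$ is $s_1$-projective, and for $j\ge1$ it is also $s_0$-projective.

For $w\in W_1$, the vectors $S_wv$ and $S_wG^av$ are singular in $M$ and lift those of the first two layers. The singular vectors of the last layer lie in the submodule $M^2$. Together these give at least the dimensions in Tab. 1.

Now let $j\ge1$, $m\in\{j+1,j\}$ and $w\in W_0$. By repeated use of Lemma 3.1, a singular vector of weight $\lambda_w(m)$ would give one of weight $\lambda_{s_0}(m)$. There are two cases.

- For $m=j$ the weight space is spanned by the $G^aE_{-1}^jv$. By (5), no non-zero combination is killed by both $G^{-a}_{1/2}$.
- For $m=j+1$ it is spanned by $E_{-1}^{j+1}v$ and $G^1G^2E_{-1}^jv$. By (5), a singular vector must be a multiple of the second. But $F_1G^1G^2E_{-1}^jv=-jG^1G^2E_{-1}^{j-1}v\neq0$.

This proves the two zero entries.

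## 5 The representations $\Phi_x(N)$

Take currents $\hat E,\hat H,\hat F$ of level $k-1$, a boson with $[\phi_n,\phi_{n'}]=-2pn\,\delta_{n+n',0}$, and fermions with $\{\psi^{+a}_r,\psi^{-b}_q\}=\epsilon^{ab}\delta_{r+q,0}$. Let $\kappa^2=-1/4p$. In our normalisation the realisation of [10] and [11, Thm. 5.2, §8.4] reads

$$G^{+a}=\kappa\big[(\phi-\hat H)\psi^{+a}-2\hat E\psi^{-a}+2k\,\partial\psi^{+a}+2:\!\psi^{+1}\psi^{+2}\psi^{-a}\!:\big],$$

$$G^{-a}=\kappa\big[(\phi+\hat H)\psi^{-a}-2\hat F\psi^{+a}+2k\,\partial\psi^{-a}-2:\!\psi^{-1}\psi^{-2}\psi^{+a}\!:\big],$$

$$E=\hat E+\psi^{+2}\psi^{+1},\qquad F=\hat F+\psi^{-1}\psi^{-2}.$$

For a module $N$ of the hatted currents, let $\Phi_x(N)$ be its tensor product with the fermionic Fock space and the bosonic Fock space with $\phi_0=x+k$. The functor $\Phi_x$ is exact. By (3) it commutes with each $T_s$.

The anti-involution of $\mathfrak s$ is induced by the usual one on the hatted currents together with

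$$\phi_n\mapsto-\phi_{-n}+2k\delta_{n,0},\qquad \psi^{+1}_r\leftrightarrow-\psi^{-2}_{-r},\qquad \psi^{+2}_r\leftrightarrow\psi^{-1}_{-r}.$$

A contravariant form on $N$ thus gives a contravariant pairing of $\Phi_x(N)$ with $\Phi_{-x}(N)$. It is non-degenerate if $N$ is simple.

Let $\hat M(y)$ and $\hat L(y)$ be the Verma and simple modules with highest $\hat H_0$-eigenvalue $k-y$. For $1\le y\le k$ the structure of $\hat M(y)$ is known [18]. It contains each $\hat L(wy)$, $w\in W$, once as a composition factor and has no others. One has $T_w\hat M(y)=\hat M(wy)$, with maximal submodule $\hat M(w'y)+\hat M(w''y)$.

The top vector $|x,y\rangle$ of $\Phi_x(\hat M(y))$ is singular of weight $(x,y)$, and

$$G^a|x,y\rangle=\kappa(x+y)\,\psi^{+a}_{-1/2}|x,y\rangle,$$

$$G^1G^2|x,y\rangle=\kappa^2(x+y)\big[(x+y)\psi^{+1}_{-1/2}\psi^{+2}_{-1/2}+2E_{-1}\big]|x,y\rangle.\tag{7}$$

We obtain maps $\Gamma_{\pm x}:M(x,y)\to\Phi_{\pm x}(\hat M(y))$ between modules of equal character. The contravariant form of $M(x,y)$ is the pull-back of the pairing. By the Kac–Kazhdan formula [17], the pairing has determinant $A_\nu(y)$. Hence, up to a non-zero constant,

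$$\det\nolimits_\nu\Gamma_x\cdot\det\nolimits_\nu\Gamma_{-x}=B_\nu(x,y).\tag{8}$$

*Proof of Theorem 4.1.* Here $x^2<y^2<p^2$, and $(wy-2pi)^2\ge y^2$ for all $w$ and $i$. So $B_\nu(x,wy)\ne0$, and both $\Gamma_{\pm x}$ are isomorphisms at every weight $(x,wy)$. It follows that $M(x,wy)\cong\Phi_x(\hat M(wy))$ and $\mathcal L(x,wy)\cong\Phi_x(\hat L(wy))$.

Exactness of $\Phi_x$ gives the composition factors. Each occurs once, so a submodule having the factor $\mathcal L(x,wy)$ contains $M(x,wy)$. This gives the list of submodules, and (1) excludes subsingular vectors. ∎

For the massless case fix $1\le j\le k$. We deform to $x=j+\tau$, $y=j$ over $\mathbb C[[\tau]]$. Let $\mathbb M$ be the deformed Verma module, and let $\mathbb M^i$ consist of the vectors whose image under $\Gamma_{-x}$ is divisible by $\tau^i$.

We use Jantzen's lemma [16] in the following form. For such a map, let $J^i$ be the reduction modulo $\tau$ of the vectors with image divisible by $\tau^i$. Then the order of vanishing of the determinant, summed over weights, is $\sum_{i\ge1}\mathrm{ch}\,J^i$.

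**Lemma 5.1.** *$\Gamma_x$ is an isomorphism over $\mathbb C[[\tau]]$, and $\mathbb M^i$ reduces to $M^i$ modulo $\tau$.*

*Proof.* By (7), $G^av\in\mathbb M^1$ and $(G^1G^2+2\kappa^2\tau E_{-1})v\in\mathbb M^2$. So $\det\Gamma_{-x}$ has order at least

$$\mathrm{ch}\,M^1+\mathrm{ch}\,M^2=\frac{2e^{-\beta_0}}{1+e^{-\beta_0}}\,\mathrm{ch}\,M .$$

The only factor of (2) that vanishes at $\tau=0$ is $(y^2-x^2)^{2P_0(\nu)}$. Thus the displayed expression is the full order of (8), and both claims follow. ∎

We identify $\mathbb M$ with $\Phi_x(\hat M(j))$ and put

$$R=\Gamma_{-x}\Gamma_x^{-1},\qquad X_w=T_wM=\Phi_j(\hat M(wj)).$$

Since $T_w$ is a functor, $R$ maps $\Phi_x(\hat M(wj))$ to $\Phi_{-x}(\hat M(wj))$. It therefore induces a map $\Phi_x(\hat L(wj))\to\Phi_{-x}(\hat L(wj))$, that is, a contravariant form on $\Phi_x(\hat L(wj))$. This form is symmetric, because after inverting $\tau$ the module is generated by the singular vector $S_wv$. Its Jantzen layers therefore carry non-degenerate contravariant forms.

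## 6 Jantzen filtrations and proof of the diagrams

For a submodule $Y\subset M$ let $\mathrm{gr}\,Y\subset\mathcal V$ be the graded module for the filtration $Y\cap M^i$. Put $\mathcal V_w=T_w\mathcal V$. Since $T_wM^i$ maps onto $T_w(M^i/M^{i+1})$, we always have $\mathcal V_w\subset\mathrm{gr}\,X_w$.

**Proposition 6.1.** *Let $1\le j\le k$, $m\in\{j+1,j,j-1\}$ and $w\in W$. Then:*

*(A) $\mathrm{gr}\,X_w=\mathcal V_w$;*

*(B) $V_w(m)$ is $t$-projective for each simple reflection $t$ with $tw>w$;*

*(C) $Q_w(m)$ is simple or zero.*

*Proof.* Write $A_n,B_n,C_n$ for these statements with $\ell(w)=n$. Statement $A_0$ is trivial and $B_0$ is Lemma 3.2. Three implications complete the induction.

**$A_n$ and $B_n$ imply $A_{n+1}$.** Let $\ell(w)=n$ and $sw>w$. The layers of $X_w$ are $s$-projective, so its filtration splits over the $sl_2$ attached to $s$. The functor $T_s$ depends only on this $sl_2$-structure and preserves direct sums. Hence $\mathrm{gr}\,T_sX_w=T_s\,\mathrm{gr}\,X_w=\mathcal V_{sw}$.

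**$A_n$ and $A_{n+1}$ imply $C_n$.** Let $\ell(w)=n$ and $X'=X_{w'}+X_{w''}$. The intersection $X_{w'}\cap X_{w''}$ contains both $X_u$ with $\ell(u)=n+2$. By Lemma 3.3(c), its character is at least that of $\mathcal V_{w'}\cap\mathcal V_{w''}$. With $A_{n+1}$ this gives $\mathrm{ch}\,X'\le\mathrm{ch}(\mathcal V_{w'}+\mathcal V_{w''})$, and so

$$\mathrm{gr}\,X'=\mathcal V_{w'}+\mathcal V_{w''}.\tag{9}$$

Descending induction on $i$, using $A_n$ and (9), gives

$$X_w\cap M^i=T_wM^i,\qquad X'\cap M^i=T_{w'}M^i+T_{w''}M^i.$$

Now $T_u\mathbb M^i$ lies in $\mathbb M^i\cap\Phi_x(\hat M(uj))$ and reduces onto $T_uM^i$. Consequently the Jantzen filtrations of $R$ on $X_w$ and on $X'$ are exactly $X_w\cap M^i$ and $X'\cap M^i$.

Consider the quotient

$$\mathcal A_w=X_w/X'=\Phi_j(\hat L(wj)).$$

Its $i$-th Jantzen submodule contains the image of $X_w\cap M^i$. The order of the determinant on $\mathcal A_w$ is the difference of the orders on $X_w$ and $X'$. By Jantzen's lemma these inclusions are therefore equalities. The Jantzen layers of $\mathcal A_w$ are thus

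$$Q_w(j+1),\qquad\mathbb C^2\otimes Q_w(j),\qquad Q_w(j-1).\tag{10}$$

Each is a sum of copies of one highest weight module, or zero, and has a non-degenerate contravariant form. The maximal submodules of these copies lie in the radical of the form, so they vanish.

**$B_n$ and $C_n$ imply $B_{n+1}$.** Let $w=su$ have length $n+1$, with $\ell(u)=n$, and let $t$ be the other reflection. Let $u^*$ be the element of length $n$ with $tu^*>u^*$. Then $u^*=u$ only for $n=0$. The module $V_{u^*}$ is $t$-projective and contains $V_w$. Let $N/V_w$ be the $f_t$-torsion submodule of $V_{u^*}/V_w$. By (P2) it suffices to prove $N=V_w$.

Suppose not. The module $(N\cap V_u)/V_w$ is both $t$-finite and $s$-finite, hence integrable.

- If $n=0$, Lemma 3.3(b) forces $m\ge1$ and $N=V_{u^*}$.
- If $n\ge1$, the same lemma gives $N\cap V_u=V_w$. By Lemma 3.3(c), $N/V_w$ then embeds in $V_{u^*}/(V_{u^*}\cap V_u)=Q_{u^*}$. This module is therefore non-zero, and simple by $C_n$. Since $V_{u^*}$ is a highest weight module, again $N=V_{u^*}$.

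In both cases $V_{u^*}/V_w$ is $t$-finite, so $V_{tu^*}\subset V_w$. For $m\ge1$ this contradicts Lemma 3.3(a), because $tu^*$ and $w$ are distinct and of equal length. For $m=0$, the condition $Q_{u^*}\ne0$ gives $u^*\in W_0$. Then $V_{tu^*}=V_u\supsetneq V_w$, again a contradiction. ∎

For $w=e$, (10) reproduces the decomposition of a massive character at $h=l$ into massless characters found in [8].

As $j$ runs from $1$ to $k$, every $m$ with $0\le m\le p$ occurs. Filtering $V(m)$ by the sums $\sum_{\ell(w)=n}V_w$ and using Lemma 3.3(c), we obtain the following.

**Corollary 6.2.** *For $0\le m\le p$, the composition factors of $V(m)$ are the $\mathcal L(\lambda_w(m))$, each occurring once. Here $w\in W$ for $m\ge1$, and $w\in W_0$ for $m=0$. The module $V(m)$ has no subsingular vectors.*

*Proof of Theorem 4.2.* The multiplicities follow from (6) and Corollary 6.2. By Sec. 4 and (1), the dimensions of the singular spaces are settled except for $j=0$ and the weights $\lambda_w(1)$ with $w\in W_0$. We claim that all singular vectors of these weights lie in $M^2$, so that the dimension is $1$.

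For $w=s_0$ this follows from (5). Otherwise write $w=su$ with $u\in W_0$, and argue by induction. If $s=s_1$, apply Lemma 3.1 to $M$.

If $s=s_0$, glue $M$ to $V(1)$ along $M^2\cong V_{s_0}(1)$. The resulting module $\tilde M\supset M$ has layers $V(1)$, $\mathbb C^2\otimes V(0)$ and $V(1)$, so it is $s_0$-projective. Lemma 3.1 writes our vector as $S_{s_0}$ of a singular vector of $\tilde M$ of weight $\lambda_u(1)$. The quotient $\tilde M/M=V(1)/V_{s_0}(1)$ has only the factors labelled by $e$ and $s_1$. So this singular vector lies in $M$, and by induction in $M^2$. The claim follows.

Where the last two columns of Tab. 1 agree, (1) excludes subsingular vectors. Where they differ, a singular vector of one of the first two layers of (6) has no singular lift, so any lift is subsingular.

Finally, the maximal submodule is the preimage of $V_{s_0}(j+1)+V_{s_1}(j+1)$, which gives the stated generators. Every singular vector other than the multiples of $v$ maps into $V_{s_1}(j+1)$. By Lemma 3.3(a), $E_{-1}^{j+1}v$ does not. ∎

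*Proof of Theorem 4.3.* Write $\mathcal L_w(m)=\mathcal L(\lambda_w(m))$. Since $T_wP\subset X_w\cap P$, statement (A) gives $\mathrm{gr}\,T_wP=T_w\,\mathrm{gr}\,P$. With Lemma 3.3(a), this proves the criterion for inclusions.

Next we show that $T_wP$ has a unique maximal submodule, with quotient $\mathcal L_w(j+1)$, $\mathcal L_w(j)$ or $\mathcal L_w(j-1)$ according as $P$ is $M$, $M_\xi$ or $M^2$. If $w\in W_1$ or $P=M^2$, then $T_wP$ is a highest weight module and this is clear.

So let $w=us_0\in W_0$. By (7), the vectors

$$v'=|{-j},{-j}\rangle,\qquad G^av',\qquad G^1G^2v'$$

of $\Phi_{-j}(\hat M(-j))$ are non-zero, and they are singular because $z=0$. Applying $S_u$ gives singular vectors in $\Phi_{-j}(\hat M(wj))$ of weights $\lambda_w(j-1)$, $\lambda_w(j)$ and $\lambda_w(j+1)$. Each generates the later ones, because $T_u$ preserves inclusions.

These vectors survive in the quotient $\Phi_{-j}(\hat L(wj))$, which is the dual of $\mathcal A_w$. Indeed, the kernel has the character of $X'$, and by (9) it has no composition factors of these weights. By (10) and (1), they account for all composition factors and all singular vectors of the dual. So the dual has simple top $\mathcal L_w(j-1)$ and simple socle $\mathcal L_w(j+1)$. Hence $\mathcal A_w$ has simple top $\mathcal L_w(j+1)$ and simple socle $\mathcal L_w(j-1)$.

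A simple quotient of $T_wP$ is a quotient of one of its layers, so it is some $\mathcal L_w(m)$. For $P=M$ it factors through $\mathcal A_w$, and so equals $\mathcal L_w(j+1)$. For $P=M_\xi$ it cannot be $\mathcal L_w(j-1)$, since the kernel would map to a non-zero submodule of $\mathcal A_w$ missing the socle. The remaining factor $\mathcal L_w(j)$ occurs once. As $T_wP$ is finitely generated, the assertion follows.

Finally, let $Y\subset M$ be any submodule. By Corollary 6.2 and (1), each layer of $\mathrm{gr}\,Y$ is generated by singular vectors. These are of the form $v_w(j+1)$, $\xi\otimes v_w(j)$ or $v_w(j-1)$. Take one of them, and let $P$ be $M$, $M_\xi$ or $M^2$ accordingly.

The corresponding simple factor occurs once in $P$, and it occurs in both $Y\cap P$ and $T_wP$. It therefore occurs in $Y\cap T_wP$. Since it is the top of $T_wP$, we get $T_wP\subset Y$. The sum of these $T_wP$ has the same graded module as $Y$, so it equals $Y$. ∎

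## 7 Other superconformal algebras

The unitary minimal W-algebras at non-collapsing levels with non-abelian current algebra $\mathfrak g^\natural$ come from $psl(2|2)$, $spo(2|m)$ with $m\ge3$, $D(2,1;a)$, $F(4)$ and $G(3)$ [12, 13]. The first is the small N=4 algebra. Up to free fields, $spo(2|3)$ gives the N=3 algebra and $D(2,1;a)$ the large N=4 algebra.

**Theorem 7.1.** *The Verma module with the vacuum highest weight contains a subsingular vector for*

*(a) the minimal W-algebras of $spo(2|m)$ with $m\ge5$, $D(2,1;a)$, $F(4)$ and $G(3)$, at every unitary non-collapsing level;*

*(b) the N=3 algebra at every integer $\widehat{sl}_2$ level $k\ge2$.*

*Proof.* (a) Let $\theta$ be the highest root of a simple ideal of $\mathfrak g^\natural$, and let $k\ge1$ be the level of that ideal. Put $f=J^\theta_{-1}$ and $\bar f=J^{-\theta}_1$. The image of $f^{k+1}v$ in the universal vertex algebra is singular [13, §4]. It suffices to show that the Verma module has no singular vector of this weight.

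The odd fields form the vector representation of $so_m$, the module $\mathbb C^2\otimes\mathbb C^2$, the spin representation of $so_7$, or the 7-dimensional representation of $G_2$. In each case their weights pair with $\theta^\vee$ to $0$ or $\pm1$. Exactly two of them, $\gamma_1$ and $\gamma_2$, give $+1$, and $\gamma_1+\gamma_2=\theta$.

The lowering modes that do not raise $L_0-\frac12J^{\theta^\vee}_0$ are $f$, the $G^{\gamma_i}_{-1/2}$, and zero modes of negative roots orthogonal to $\theta$. All of these preserve it. So our weight space has the basis $f^{k+1}v$, $f^ku$, where $u=G^{\gamma_1}_{-1/2}G^{\gamma_2}_{-1/2}v$. We have

$$\bar f\,f^{k+1}v=0,\qquad \bar f\,f^ku\in-kf^{k-1}u+\mathbb Cf^kv .$$

A singular vector is thus a multiple of $f^{k+1}v$. But $G^{-\gamma_2}_{1/2}f^{k+1}v$ is a non-zero multiple of $f^kG^{\gamma_1}_{-1/2}v$.

(b) The odd fields are a triplet $G^\pm,G^0$ and a fermion $\psi$, with $\{G^+_{-1/2},G^-_{1/2}\}=2L_0-\frac12H_0$. Put $f=E_{-1}$. Let $\mathfrak n'$ be obtained from $\mathfrak n_+$ by replacing $G^-_{1/2}$ with $G^+_{-1/2}$. It is spanned by $F_1$ and the modes lowering $Z$.

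In the quotient by $UG^+_{-1/2}v$, the non-zero vector $f^{k+1}v$ is killed by $\mathfrak n'$. Hence $u_0=G^-_{1/2}f^{k+1}v$ is killed by $\mathfrak n_+$ there. It is non-zero because $G^+_{-1/2}u_0=(k+1)f^{k+1}v$.

Suppose that the Verma module has a singular vector $u$ of the weight of $u_0$, and put $\tilde u=G^+_{-1/2}u$. Then $G^-_{1/2}\tilde u=(k+1)u\ne0$ and $F_1\tilde u=0$. The $Z=0$ eigenspace is free over $\mathbb C[f]$ on $v$ and the three vectors $G^+_{-1/2}Xv$, with $X=G^0_{-1/2},\psi_{-1/2},G^+_{-3/2}$. So it has the Verma flag $\Delta(k+1),\Delta(k-1),\Delta(k-1),\Delta(k-3)$.

For $k\ge2$ only the first of these has the Casimir eigenvalue of $\tilde u$. Thus $\tilde u$ is a non-zero multiple of $f^{k+1}v$. This is impossible, since $G^+_{-1/2}$ kills $\tilde u$ but not $f^{k+1}v$. ∎

## 8 Conclusion

We have found the composition factors, singular vectors and subsingular weights of all unitary N=4 Verma modules. The massive modules share the property that Dörrzapf established for the N=2 minimal models. No massless module does: its maximal submodule is not generated by singular vectors, and half of its ladder carries subsingular vectors. By Theorem 7.1, unitarity also fails to exclude subsingular vectors for the N=3 algebra and the higher minimal W-algebras.

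Two questions remain open. At maximal isospin $l=k/2$ we have not listed all submodules. For the algebras of Sec. 7 we have proved only that subsingular vectors exist, and their complete diagrams are still to be found.
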